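\documentclass[reqno,letterpaper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Gnp}{G_{n,p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The clique chromatic number of sparse random graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fernandez and Warnke showed that the clique chromatic number of the random graph~$\Gnp$ is typically of order~$\log(n)/p$ for most edge-probabilities $n^{-2/5}\ll p\ll 1$.
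We give a short and self-contained proof of their theorem.
One exponential moment inequality controls all vertices of high degree, and the same argument applies to every edge-probability in the range.

The resulting lower bound is asymptotically sharp outside of a few narrow windows.
Together with a greedy coloring, it recovers the two asymptotic results of Fernandez and Warnke, and gives the leading constant for~$p=n^{-\rho}$ whenever $0<\rho<2/5$ and~$1/\rho$ is not an integer.
\end{abstract}

\section{Introduction}\label{sec:intro}
How many colors does it take to break up all maximal cliques of a random graph?
Call a vertex coloring of a graph~$G$ \emph{valid} if no inclusion-maximal clique with two or more vertices lies in a single color class.
The \emph{clique chromatic number}~$\chi_c(G)$ is the least number of colors in a valid coloring.
A color class can avoid maximal cliques by containing few cliques, but also by lying in the neighborhood of a vertex.
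The second option is what makes lower bounds difficult.

The study of~$\chi_c$ for the binomial random graph~$\Gnp$ goes back to McDiarmid, Mitsche and Pra{\l}at~\cite{MMP}.
For most~$p=p(n)$ between~$n^{-2/5+\eps}$ and~$n^{-\eps}$, they proved that whp (with probability tending to one as $n\to\infty$)
\begin{equation}\label{eq:previous}
\Omega(1/p)\;\le\;\chi_c(\Gnp)\;\le\;O\bigl(\log(n)/p\bigr).
\end{equation}
Lichev, Mitsche and Warnke~\cite{LMW} later found~$\chi_c(\Gnp)$ up to logarithmic factors for all~$p$.
For constant $p\in(0,1)$, Alon and Krivelevich~\cite{AK} showed that the order is~$\log n$, and Demidovich and Zhukovskii~\cite{DZ} obtained the asymptotics when~$p\ge1/2$.
Finally, Fernandez and Warnke~\cite{FW} removed the logarithmic gap in~\eqref{eq:previous} by a long and delicate argument.

\subsection{Main results}
Our purpose is to give a short proof of the main theorem of~\cite{FW}.
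\begin{theorem}[Order of magnitude; {\cite[Theorem~1.1]{FW}}]\label{thm:main}
Fix~$\eps>0$, and let $p=p(n)$ satisfy $n^{-2/5+\eps}\ll p\ll n^{-1/3}$ or $n^{-1/3+\eps}\ll p\ll1$. Then whp
\[
\chi_c(\Gnp)=\Theta\bigl(\log(n)/p\bigr).
\]
\end{theorem}
The proof uses no result on clique colorings; its only external tools are the inequalities of Chernoff and Janson.
It also gives the right leading constant in the lower bound, so that a short coloring argument yields the following by-product.
\begin{theorem}[Asymptotics]\label{thm:asymp}\leavevmode
\begin{enumerate}
\item[(i)] Fix an integer~$k\ge3$, and let $\omega=\omega(n)\gg1$. If $np^k\ll1$, $np^{k-1}\ge2k\log n$ and $np^{k/2+1}\ge(\log n)^{\omega}$, then whp
\begin{equation}\label{eq:asymp}
\chi_c(\Gnp)=(1+o(1))\log\bigl(np^{k/2+1}\bigr)/p.
\end{equation}
\item[(ii)] If $n^{-o(1)}\le p\ll1$, then whp $\chi_c(\Gnp)=\bigl(\tfrac12+o(1)\bigr)\log(n)/p$.
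\end{enumerate}
\end{theorem}
Part~(ii) is~\cite[Theorem~1.2]{FW}, and the case~$k=3$ of part~(i) is~\cite[Theorem~1.3]{FW}.
For~$k\ge4$ the asymptotics~\eqref{eq:asymp} appear to be new; see Section~\ref{sec:concluding}.

\subsection{Proof difficulties and strategy}\label{sec:strategy}
The outline of the lower bound is due to Alon and Krivelevich~\cite{AK}.
If there are few colors, then some color class~$W$ contains many non-neighbors of every vertex.
Inside~$W$ one looks for many $k$-tuples without a common neighbor outside of~$W$, and Janson's inequality then turns one of these into a clique.
The obstacle is that a few vertices may be adjacent to most of~$W$.
In~\cite{AK} each of them is blocked by reserving one position of the tuple for its non-neighbors.

We use such tuples in the form given to them in~\cite{FW}: $m$~entries come from sets $B_1,\dots,B_m$ of non-neighbors, and the other $k-m$ entries come from a set~$A$.
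For sparse graphs the difficulty is to count the tuples that have a common neighbor.
In~\cite{FW} this takes a random partition of~$W$, sums over degree levels, a separate codegree argument for~$p<n^{-1/100}$, and a system of parameter inequalities that is checked range by range.
Three changes make these steps unnecessary.
\begin{itemize}
\item The sets $A,B_1,\dots,B_m$ all have the same small size~$\ell\approx p^{-k/2}$, and they may overlap.
So they can be chosen arbitrarily, and the union bound runs over these sets instead of over~$W$.
(A different way of shrinking the union bound appears in~\cite{DZ}.)
\item The level-by-level degree bounds of~\cite{LMW,FW} are replaced by one summed inequality.
Roughly, it says that the vertices with unusually many neighbors in~$A$ share a budget of~$k/2$, where a vertex adjacent to a proportion~$t$ of~$A$ pays about~$t$.
\item The number~$m$ is not fixed in advance: we block exactly those vertices with~$t\ge3/4$.
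Each of them takes one position of the tuple, but also more than~$1/2$ of the budget.
Hence~$q$ free positions face a remaining budget of at most~$q/2$, and the count reduces to the inequality $\frac q2(\frac34)^{q-1}\le\frac{27}{32}$.
\end{itemize}

\subsection{Organization of the paper}
Section~\ref{sec:technical} derives Theorem~\ref{thm:main} from our main technical result, which is proved in Section~\ref{sec:proof}.
These two sections form the complete proof of Theorem~\ref{thm:main}.
Section~\ref{sec:upper} is needed only for Theorem~\ref{thm:asymp}, and Section~\ref{sec:concluding} discusses what remains open.

\subsection{Main technical result: proof of Theorem~\ref{thm:main}}\label{sec:technical}
We write $V=\{1,\dots,n\}$ for the vertex set of~$\Gnp$, and~$\Gamma(v)$ for the set of neighbors of~$v$ (so $v\notin\Gamma(v)$).
Logarithms are natural unless a base is shown, and~$n$ is always sufficiently large.
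\begin{theorem}[Main technical result]\label{thm:clique}
Let $p\ll1$, and let $k=k(n)\ge3$ be an integer with
\begin{equation}\label{eq:ass}
n(e^3p)^k\le 1/32\qquad\text{and}\qquad np^{k/2+1}\ge\log^9 n.
\end{equation}
Set $\ell:=\lceil p^{-k/2}\log^7n\rceil$. Then whp every set $W\subseteq V$ with
\begin{equation}\label{eq:W}
|W\setminus\Gamma(v)|\ge\ell\qquad\text{for all }v\in V
\end{equation}
contains a maximal clique of~$\Gnp$ with at least~$k$ vertices.
\end{theorem}
The pigeonhole argument of~\cite{AK} converts this into a lower bound.
\begin{corollary}\label{cor:lower}
Under the assumptions of Theorem~\ref{thm:clique}, whp
\[
\chi_c(\Gnp)\;\ge\;(1-o(1))\log\bigl(np^{k/2+1}/\log^9n\bigr)/p.
\]
\end{corollary}
\begin{proof}
Let $s:=\bigl\lfloor\log_{1/(1-p)}\bigl(np^{k/2+1}/\log^9n\bigr)\bigr\rfloor$.
Since $p\ll1$, it suffices to show that whp $\chi_c(\Gnp)>s$, and we may assume~$s\ge1$.
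Note that $s\le\log(n)/p\le n/2$ by~\eqref{eq:ass}.

Fix $S\subseteq V$ with $|S|=s$.
The number~$Z$ of vertices in~$V\setminus S$ without a neighbor in~$S$ is binomial, and
\[
\E Z=(n-s)(1-p)^s\ge\tfrac12p^{-k/2-1}\log^9n\ge2s\ell.
\]
The Chernoff bound $\Pr(Z\le\E Z/2)\le e^{-\E Z/8}$ (see~\cite[Theorem~2.1]{JLR}) gives $\Pr(Z\le s\ell)\le e^{-s\ell/4}$.
As $n^se^{-s\ell/4}=o(1)$, whp any~$s$ or fewer neighborhoods leave more than~$s\ell$ vertices uncovered.
Assume this property and the conclusion of Theorem~\ref{thm:clique}.

Suppose that $W_1,\dots,W_s$ are the (possibly empty) classes of a valid coloring.
No~$W_i$ satisfies~\eqref{eq:W}, so there are vertices~$v_i$ with $|W_i\setminus\Gamma(v_i)|<\ell$.
Then $\Gamma(v_1),\dots,\Gamma(v_s)$ leave fewer than~$s\ell$ vertices uncovered, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bound, let~$k$ be the least integer with $n(e^3p)^k\le1/32$.
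If $n^{-2/5+\eps}\ll p\ll n^{-1/3}$, then~$k=3$ and $np^{k/2+1}\ge n^{5\eps/2}$.
If $n^{-1/3+\eps}\ll p\ll1$, then~$k\ge4$.
Here $n(e^3p)^{k-1}>1/32$ and $p\ll1$ imply $k=o(\log n)$, so that $np^{k-1}>e^{-3k}/32=n^{-o(1)}$ and
\begin{equation}\label{eq:exponent}
np^{k/2+1}=(np^{k-1})^{1/2}(np^3)^{1/2}\ge n^{-o(1)}(np^3)^{1/2}\ge n^{3\eps/2-o(1)}.
\end{equation}
In both ranges $np^{k/2+1}\ge n^{\eps}$, so Corollary~\ref{cor:lower} gives $\chi_c(\Gnp)\ge(\eps-o(1))\log(n)/p$ whp.

For the upper bound we use the standard coloring by neighborhoods~\cite{BGGPS,MMP}.
Let $S:=\{1,\dots,s\}$ for some~$s\le n$.
Every vertex with a neighbor in~$S$ receives the smallest such neighbor as its color, and the remaining vertices of~$S$ receive color~$s+1$.
A clique of color~$i\le s$ is extended by the vertex~$i$, and color~$s+1$ spans no edge.
The set~$R$ of uncolored vertices consists of the vertices in $V\setminus S$ without a neighbor in~$S$, so
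\begin{equation}\label{eq:R}
\E|R|\le ne^{-ps}.
\end{equation}
For $s=\lceil2\log(n)/p\rceil$ the set~$R$ is thus empty whp, in which case $\chi_c(\Gnp)\le s+1$.
\end{proof}

\section{Proof of main technical result: Theorem~\ref{thm:clique}}\label{sec:proof}
Throughout this section $p,k,\ell$ are as in Theorem~\ref{thm:clique}, and
\[
\lambda:=e^3p\qquad\text{and}\qquad L:=\log(1/\lambda).
\]
From $p\ll1$ and~\eqref{eq:ass} we obtain
\begin{equation}\label{eq:basic}
\lambda=o(1),\qquad n\lambda^k\le1/32,\qquad k\le\log n,\qquad L\le\log n,\qquad \lambda\ell\ge\log^7n.
\end{equation}
Let $\cB=(B_1,\dots,B_k)$ be a sequence of $\ell$-element subsets of~$V$, which may overlap or coincide, and write $U:=B_1\cup\dots\cup B_k$.
A \emph{candidate} of~$\cB$ is a tuple in $B_1\times\dots\times B_k$ whose entries are distinct and have no common neighbor in~$V\setminus U$.
We call~$\cB$ \emph{rich} if it has at least~$\ell^k/10$ candidates.
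We shall find a rich sequence inside every set~$W$ satisfying~\eqref{eq:W}, and then a clique among its candidates.

\subsection{Degree part: one inequality for all high degrees (exponential moment)}
For an $\ell$-element set $B\subseteq V$ and a vertex~$v$, let $t_B(v):=|\Gamma(v)\cap B|/\ell$. Define
\[
f(t):=\begin{cases}t\log(et/\lambda)&\text{if }t\ge\lambda,\\0&\text{if }t<\lambda.\end{cases}
\]
\begin{lemma}\label{lem:budget}
Whp every $\ell$-element set $B\subseteq V$ satisfies
\begin{equation}\label{eq:budget}
\sum_{v\in V\setminus B}f\bigl(t_B(v)\bigr)<kL/2.
\end{equation}
\end{lemma}
\begin{proof}
Fix~$B$ and $v\notin B$. For every integer~$i$ with $\lambda\ell\le i\le\ell$ we have
\[
\Pr\bigl(t_B(v)=i/\ell\bigr)\le\binom{\ell}{i}p^i\le\Bigl(\frac{e\ell p}{i}\Bigr)^i=e^{-i}\cdot e^{-\ell f(i/\ell)}.
\]
Hence $\E e^{\ell f(t_B(v))}\le1+\sum_{i\ge\lambda\ell}e^{-i}\le1+1/n$.
The variables~$t_B(v)$ with $v\notin B$ are independent, so by Markov's inequality~\eqref{eq:budget} fails with probability at most $(1+1/n)^ne^{-\ell kL/2}\le e\lambda^{k\ell/2}$.
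Since $n\lambda^{k/2}\le\lambda^{-k/2}\le p^{-k/2}$, the probability that it fails for some~$B$ is at most
\[
\binom n\ell\cdot e\lambda^{k\ell/2}\le e\Bigl(\frac{en\lambda^{k/2}}{\ell}\Bigr)^{\ell}\le e\Bigl(\frac{e}{\log^7n}\Bigr)^{\ell}=o(1).\qedhere
\]
\end{proof}

\subsection{Combinatorial part: many candidates (blocking heavy vertices)}
The next lemma is deterministic.
\begin{lemma}\label{lem:rich}
Suppose that~\eqref{eq:budget} holds for all $\ell$-element sets.
If~$W$ satisfies~\eqref{eq:W}, then there is a rich sequence $(B_1,\dots,B_k)$ of subsets of~$W$.
\end{lemma}
\begin{proof}
Pick any $\ell$-element set $A\subseteq W$.
Call a vertex $v\in V\setminus A$ \emph{heavy} if $t_A(v)\ge3/4$, \emph{medium} if $\lambda\le t_A(v)<3/4$, and \emph{light} if $t_A(v)<\lambda$.
Let $u_1,\dots,u_m$ be the heavy vertices, and set $q:=k-m$.
Each heavy vertex contributes at least $f(3/4)\ge3L/4$ to the sum~\eqref{eq:budget} for~$A$.
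Therefore $m<2k/3$, which gives $q>k/3$ and in particular~$q\ge2$. Moreover,
\begin{equation}\label{eq:leftover}
\sum_{v\text{ medium}}f\bigl(t_A(v)\bigr)\le\Bigl(\frac k2-\frac{3m}4\Bigr)L\le\frac{qL}2.
\end{equation}

For $i\le m$ use~\eqref{eq:W} to pick any $\ell$-element set $B_i\subseteq W\setminus\Gamma(u_i)$, and for $m<i\le k$ let $B_i:=A$.
Choose a tuple in $B_1\times\dots\times B_k$ uniformly at random.
A vertex $v\in V\setminus U$ is a common neighbor of its entries with probability
\[
\pi(v):=t_A(v)^q\prod_{i\le m}t_{B_i}(v).
\]
We bound the sum of~$\pi(v)$ over $v\in V\setminus U$, one type of vertex at a time.

\smallskip
\textbf{Heavy vertices.} These contribute nothing, as $t_{B_i}(u_i)=0$.

\smallskip
\textbf{Medium vertices.}
The ratio $t^2/f(t)=t/\log(et/\lambda)$ is increasing for $t\ge\lambda$, so it is at most $3/(4L)$ for $\lambda\le t\le3/4$.
For such~$t$ we get $t^q\le(3/4)^{q-2}t^2\le(3/4)^{q-1}f(t)/L$.
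Since $\pi(v)\le t_A(v)^q$, by~\eqref{eq:leftover} the medium vertices contribute at most
\[
\frac q2\Bigl(\frac34\Bigr)^{q-1}\le\frac{27}{32},
\]
where we used that the left side is largest for $q\in\{3,4\}$.

\smallskip
\textbf{Light vertices.}
Either all factors of $\prod_{i\le m}t_{B_i}(v)$ are less than~$\lambda$, or some factor~$t$ is at least~$\lambda$, and then the product is at most $t\le f(t)$.
In both cases a light vertex satisfies
\[
\pi(v)\le\lambda^q\Bigl(\lambda^m+\sum_{i\le m}f\bigl(t_{B_i}(v)\bigr)\Bigr).
\]
Now apply~\eqref{eq:budget} to each~$B_i$.
By~\eqref{eq:basic} and $\lambda^q\le\lambda^{k/3}\le n^{-1/3}$, the light vertices contribute at most
\[
n\lambda^k+\lambda^q\cdot mkL/2\le\frac1{32}+n^{-1/3}\log^3n.
\]

Finally, two entries of the tuple coincide with probability at most $k^2/\ell=o(1)$.
Altogether, the tuple fails to be a candidate with probability at most $27/32+1/32+o(1)\le9/10$.
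\end{proof}

\subsection{Probabilistic part: a clique among the candidates (Janson's inequality)}
We need Janson's inequality in the following form (see~\cite{Janson} or~\cite[Theorem~2.14]{JLR}).
Include the elements of a finite set independently at random, and let $(E_x)_{x\in\cC}$ be a finite indexed family of non-empty subsets, with repetitions allowed.
Let~$I_x$ indicate that all of~$E_x$ is included.
Set $\mu:=\sum_x\E I_x$ and $\overline\Delta:=\sum\E(I_xI_y)$, where the second sum is over all ordered pairs $(x,y)$ with $E_x\cap E_y\ne\emptyset$, including those with $x=y$. Then
\begin{equation}\label{eq:Janson}
\Pr(I_x=0\text{ for all }x\in\cC)\le\exp\bigl(-\mu^2/(2\overline\Delta)\bigr).
\end{equation}
\begin{lemma}\label{lem:Janson}
Whp every rich sequence has a candidate whose entries form a clique.
\end{lemma}
\begin{proof}
Fix a sequence $\cB=(B_1,\dots,B_k)$ of $\ell$-element sets, and expose all vertex pairs with an endpoint outside of~$U$.
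This determines the set~$\cC$ of candidates, and leaves the pairs inside~$U$ unexposed.
Suppose that $|\cC|\ge\ell^k/10$, and for $x\in\cC$ let~$E_x$ consist of the~$\binom k2$ pairs of entries of~$x$.
Then $\mu=|\cC|p^{\binom k2}$.
A given candidate has exactly~$r$ vertices in common with at most $\binom krk^r\ell^{k-r}\le k^{2r}\ell^{k-r}$ candidates, so
\[
\frac{\overline\Delta}{\mu^2}\le\frac1{|\cC|}\sum_{r=2}^kk^{2r}\ell^{k-r}p^{-\binom r2}
\le\frac{10k^2}{\ell}\sum_{r=2}^k\Bigl(\frac{k^2}{\ell p^{r/2}}\Bigr)^{r-1}\le\frac{20}{\ell\log^3n},
\]
where the last step uses $k\le\log n$ and $\ell p^{r/2}\ge\ell p^{k/2}\ge\log^7n$.
By~\eqref{eq:Janson}, the probability that~$\cB$ is rich and none of its candidates is a clique is thus at most $\exp(-\ell\log^3(n)/40)$.
There are at most $n^{k\ell}\le\exp(\ell\log^2n)$ sequences~$\cB$, so a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clique}]
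Assume the conclusions of Lemmas~\ref{lem:budget} and~\ref{lem:Janson}, and let~$W$ satisfy~\eqref{eq:W}.
Lemma~\ref{lem:rich} provides a rich sequence with $U\subseteq W$, and one of its candidates forms a $k$-vertex clique~$K$.
Since~$K$ has no common neighbor outside of~$U$, every maximal clique containing~$K$ lies in $U\subseteq W$.
\end{proof}

\section{Matching upper bound: proof of Theorem~\ref{thm:asymp}}\label{sec:upper}
As in~\cite{MMP,FW}, we stop the coloring by neighborhoods early and color the remaining vertices by other means.
For these we use greedy $K_k$-free sets, which for~$k=3$ is the procedure behind~\cite[Theorem~3.1]{MMP}.
\begin{lemma}\label{lem:upper}
Let $p\ll1$, and let $k=k(n)\ge3$ be an integer with $np^{k-1}\ge2k\log n$ and $np^{k/2+1}\ge1$. Then whp
\[
\chi_c(\Gnp)\le\frac{\log\bigl(np^{k/2+1}\bigr)+O(\log\log n)}{p}+O(\log n).
\]
\end{lemma}
\begin{proof}
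The assumptions imply $k\le\log n$ and $p\ge n^{-1/2}$.
The expected number of $(k-1)$-element sets without a common neighbor is at most $n^{k-1}\exp(-np^{k-1}/2)\le1/n$.
So whp every maximal clique has at least~$k$ vertices.

Use the coloring from the proof of Theorem~\ref{thm:main} with $s:=\lceil\log(np^{k/2+1}\log^2n)/p\rceil$, exposing only the pairs that meet~$S$.
By~\eqref{eq:R} and Markov's inequality, whp $|R|\le p^{-k/2-1}/\log n$.
In this case we split~$R$ into $z\le1+1/(p\log n)$ blocks of size at most $M:=\lceil p^{-k/2}\rceil$.

Each block is colored in $\lceil2\log n\rceil$ rounds, with a new color for every round and block.
In a round we scan the set~$Q$ of uncolored vertices of the block, and give each vertex the new color unless this creates a $k$-vertex clique of that color.
This only requires exposing pairs with an endpoint that receives the new color.
Hence all pairs inside~$Q$ are unexposed when a round begins.
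A vertex of~$Q$ stays uncolored only if it lies in a $k$-vertex clique inside~$Q$, and given the past this has probability at most
\[
\binom{M-1}{k-1}p^{\binom k2}\le\frac1{(k-1)!}\le\frac12.
\]
So each vertex of~$R$ survives all rounds with probability at most $2^{-2\log n}=o(1/n)$.
It follows that whp we obtain a valid coloring with at most $s+1+z\lceil2\log n\rceil$ colors, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
In part~(i), both Corollary~\ref{cor:lower} and Lemma~\ref{lem:upper} apply with the given~$k$.
Their error terms are negligible, because $\log(np^{k/2+1})\gg\log\log n$ and $1/p\gg\log n$.

In part~(ii), the lower bound follows from Corollary~\ref{cor:lower} with~$k$ chosen as in~\eqref{eq:exponent}, since now $(np^3)^{1/2}=n^{1/2-o(1)}$.
For the upper bound, let~$k$ be the largest integer with $np^{k-1}\ge\log^2n$.
Then $3\le k=o(\log n)$ and $np^{k-1}=n^{o(1)}$, so $np^{k/2+1}=n^{1/2+o(1)}$.
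Lemma~\ref{lem:upper} now gives the claim, using $p\ll1$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:concluding}
\begin{itemize}
\item \textbf{The range above $n^{-1/3}$.}
For $(\log n)^{\omega}n^{-1/3}\le p\ll n^{-1/4}$, the case~$k=4$ of~\eqref{eq:asymp} says that whp
\[
\chi_c(\Gnp)=(3+o(1))\log\bigl(n^{1/3}p\bigr)/p.
\]
So the lower bound in~\cite[Corollary~6.2]{FW} is sharp, which answers the question raised there.
It also follows that the factor~$n^{\eps}$ in the assumption $p\gg n^{-1/3+\eps}$ of Theorem~\ref{thm:main} cannot be dropped.

\item \textbf{The leading constant.}
Let $p=n^{-\rho}$, where $\rho\in(0,2/5)$ is fixed and~$1/\rho$ is not an integer.
Taking $k=\lceil1/\rho\rceil$ in~\eqref{eq:asymp}, whp
\[
\chi_c(\Gnp)=\Bigl(1-\rho-\tfrac{\rho}{2}\lceil1/\rho\rceil+o(1)\Bigr)\log(n)/p.
\]
More generally, Theorem~\ref{thm:asymp} settles~\cite[Problem~6.3]{FW} outside of narrow windows around the points $p=n^{-1/k}$.
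Across such a window the leading constant falls from $(k-2)/(2k)$ to $(k-3)/(2k)$, and our results do not describe the transition.
\begin{problem}
Fix $k\ge3$. Find the typical asymptotics of~$\chi_c(\Gnp)$ when $np^k=\Omega(1)$ and $np^k=O(\log n)$.
\end{problem}
\end{itemize}

\end{document}
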